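\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\md}{\operatorname{mod}}
\begin{document}

\title{Invariant States of Actions on Type III Factors and Connes--Takesaki Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that an action of a countable amenable group on an arbitrary factor of type $\mathrm{III}$ has a cocycle perturbation with an invariant faithful normal state if and only if its Connes--Takesaki module has an invariant normal state. The same criterion holds for Rohlin flows. In type $\mathrm{III}_1$ there is no obstruction, and the perturbed group action can also be made to preserve a maximal abelian subalgebra in the centralizer. This characterizes amenability: every non-amenable countable group acts on a factor of type $\mathrm{III}_1$ so that no cocycle perturbation has an invariant faithful normal state.
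\end{abstract}

\maketitle

\section{Introduction}

An action of a group on a factor of type $\mathrm{III}$ always has a cocycle perturbation with an invariant weight (Sutherland--Takesaki \cite{ST2}). This is the starting point of the classification of actions on approximately finite dimensional (AFD) factors, including Shimada's classification \cite{S} of flows with faithful Connes--Takesaki modules. The weight obtained there is infinite. On the other hand, non-commutative ergodic theory needs an invariant \emph{state}. For example, the results on ergodic cocycle perturbations of Marrakchi--Vaes \cite{MV} and Isono \cite{I} concern state preserving actions, and the case of general automorphisms is left open in \cite{MV}. In this paper, we determine when the weight can be replaced by a state. All factors have separable preduals, and they are not assumed to be AFD.

\begin{maintheo}
\textup{(Theorems \ref{main} and \ref{converse})}

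\textup{(1)} Let $\alpha$ be an action of a countable amenable group, or a Rohlin flow, on any factor of type $\mathrm{III}$. Then some cocycle perturbation of $\alpha$ preserves a faithful normal state if and only if the Connes--Takesaki module of $\alpha$ preserves a normal state.

\textup{(2)} A countable group is amenable if and only if each of its actions on a factor of type $\mathrm{III}_1$ has a cocycle perturbation which preserves a faithful normal state.
\end{maintheo}

No outerness is assumed for the countable group. Thus the problem of finding an invariant state is reduced to the classical problem of finding an invariant probability measure on the flow of weights. In particular, every automorphism of a factor of type $\mathrm{III}_\lambda$, $0<\lambda\leq 1$, preserves a faithful normal state up to an inner automorphism. In type $\mathrm{III}_1$ we prove more: the perturbed action can be chosen to extend a free probability measure preserving action on a maximal abelian subalgebra (Theorem \ref{masa}). This is an equivariant form of the existence of maximal abelian subalgebras with expectation. Its proof uses the solution of the bicentralizer problem by Houdayer--Marrakchi \cite{HM}.

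The closest earlier result is the vanishing of $2$-cohomology for free cocycle actions of amenable groups on factors of type $\mathrm{II}_1$, due to Ocneanu \cite{O} in the AFD case and to Popa \cite{P2} in general. After stabilization, it says that a cocycle perturbation fixes a finite projection, that is, preserves a normal state on a corner. Statement (1) is the counterpart in type $\mathrm{III}$. For AFD factors one can look for invariant states in the model actions of \cite{ST2}. For other factors there are no models, and the Connes--Takesaki module is far from being a complete invariant. Nevertheless it is the only obstruction.

We now explain the proof. Almost invariant states are easily obtained by averaging, but their limits are in general singular. Two states with the same invariant on the flow of weights are approximately unitarily equivalent, by Connes--St\o rmer \cite{CS} and Haagerup--St\o rmer \cite{HS}. However, they are usually not unitarily equivalent, and the implementing unitaries do not converge. We therefore construct the state and the cocycle at the same time, by cutting and stacking. The approximate equivalence is applied only on the base of a tower and is carried to the other levels by the action. Then the states converge in norm, and the cocycle is only extended from one stage to the next. The use of nested F\o lner towers goes back to Ornstein--Weiss and Ocneanu \cite{O}. For flows, we replace it by the averaging over Rohlin towers of Kishimoto \cite{K} and Masuda--Tomatsu \cite{MT}. The example for (2) is modeled on the cocycle action of Connes--Jones \cite{CJ}. It is combined with Shlyakhtenko's observation \cite{Sh2} that solidity of the core restricts the centralizers of all states.

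Finally, we note two limitations. We have not been able to remove the Rohlin property in the case of flows. Also, the factors in our proof of (2) are not AFD. We do show that (1) fails for a free group acting on the AFD factor of type $\mathrm{III}_\lambda$, $0<\lambda<1$ (Proposition \ref{afd}).

\section{Preliminaries}

For $\varphi\in M_*$, $a,b\in M$ and $\alpha\in\mathrm{Aut}(M)$, we write
\[ (a\varphi b)(x)=\varphi(bxa),\qquad \alpha(\varphi)=\varphi\circ\alpha^{-1}. \]
For positive $\varphi$, we set $\|x\|_\varphi=\varphi(x^*x)^{1/2}$, and we denote the centralizer by $M_\varphi$. A cocycle for an action $\alpha$ of a group $G$ is a strongly continuous family of unitaries with $u_{gh}=u_g\alpha_g(u_h)$. The perturbed action is $\alpha^u_g=\Ad u_g\circ\alpha_g$.

\subsection{Connes--Takesaki module}

The references are Connes--Takesaki \cite{CT} and Haagerup--St\o rmer \cite{HS}. Let $N$ be the continuous core of a factor $M$ of type $\mathrm{III}$. Let $\theta$ be the dual flow, $\tau$ the canonical trace, and $C$ the center of $N$. An automorphism $\alpha$ of $M$ has a canonical extension $\tilde\alpha$ to $N$, which preserves $\tau$ and commutes with $\theta$. Its restriction to $C$ is the module $\md(\alpha)$. Inner automorphisms have trivial modules.

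For $\varphi\in M_*^+$, let $h_\varphi$ be the density of the dual weight with respect to $\tau$, and set
\[ \hat\varphi(z)=\tau\bigl(z\,1_{(1,\infty)}(h_\varphi)\bigr),\qquad z\in C. \]
This is a positive normal functional with $\hat\varphi(1)=\varphi(1)$. We use the following properties, which are immediate from the definition.

\medskip
(a) The functional associated with $\alpha(\varphi)$ is $\md(\alpha)(\hat\varphi)$.

(b) If $v$ is a partial isometry and $v^*v$ dominates the support of $\varphi$, then the functional associated with $v\varphi v^*$ is $\hat\varphi$.

(c) The map $\varphi\mapsto\hat\varphi$ is additive on functionals with orthogonal supports.

\begin{defi}
A functional $\chi\in C_*^+$ is said to be \emph{spectral} if $\chi\circ\theta_s\geq e^{-s}\chi$ for all $s\geq0$.
\end{defi}

\begin{theo}\label{HS}
\textup{(Main Theorem of Haagerup--St\o rmer \cite{HS})} For $\varphi,\psi\in M_*^+$, we have
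\[ \inf_{u\in U(M)}\|u\varphi u^*-\psi\|=\|\hat\varphi-\hat\psi\|. \]
The range of $\varphi\mapsto\hat\varphi$ is the set of all spectral functionals.
\end{theo}

Every non-zero projection of $M$ is equivalent to $1$. Hence, by (b), each non-zero spectral functional is of the form $\hat\varphi$ with $\varphi$ faithful. In type $\mathrm{III}_1$ we have $C=\mathbf C$, and Theorem \ref{HS} is the theorem of Connes--St\o rmer \cite{CS}.

\subsection{Rohlin flows}

We use the sequential form of the definition in Section 4 of Masuda--Tomatsu \cite{MT}. A flow $\alpha$ on $M$ has the \emph{Rohlin property} if for each $p\in\mathbf R$ there is a sequence of unitaries $v_\nu\in M$ satisfying the following conditions.

\medskip
(1) We have $\|v_\nu\varphi-\varphi v_\nu\|\to0$ for all $\varphi\in M_*$.

(2) We have $\alpha_t(v_\nu)-e^{ipt}v_\nu\to0$ in the strong* topology, uniformly for $t$ in compact sets.
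\medskip

By Shimada \cite{S}, flows on AFD factors with faithful modules have this property.

\subsection{Tilings}\label{tilings}

Let $\Gamma$ be a countable amenable group. By Theorem 5.2 of Downarowicz--Huczek--Zhang \cite{DHZ}, there are finite families $\mathcal S_n$, $n\geq1$, of non-empty finite subsets of $\Gamma$ with the following properties.

\medskip
(1) For each $k\in\Gamma$, we have
\[ \delta_n(k):=\max_{S\in\mathcal S_n}\frac{|S\setminus k^{-1}S|}{|S|}\to0. \]

(2) Each $S'\in\mathcal S_{n+1}$ has a decomposition
\[ S'=\bigsqcup_{S\in\mathcal S_n}\ \bigsqcup_{c\in C(S,S')}Sc. \]
\medskip

We fix these decompositions and call the pairs $(S,c)$ the \emph{tiles} of $S'$. Let $\Delta_n$ be the simplex of functions $t:\mathcal S_n\to[0,1]$ with $\sum_S|S|\,t(S)=1$. The formula
\begin{equation}\label{weights}
 t(S)=\sum_{S'\in\mathcal S_{n+1}}|C(S,S')|\,t(S')
\end{equation}
defines a continuous map $\Delta_{n+1}\to\Delta_n$. The projective limit is non-empty by compactness, and we fix a point $t$ in it. Here the families $\mathcal S_n$ are regarded as disjoint. We discard all $S$ with $t(S)=0$. By \eqref{weights}, property (2) still holds, and every remaining $S\in\mathcal S_n$ occurs in a tile of some remaining $S'\in\mathcal S_{n+1}$.

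\section{Main Results}

The main theorem is the following.

\begin{theo}\label{main}
Let $M$ be a factor of type $\mathrm{III}$. Let $\alpha$ be an action of a countable amenable group on $M$, or a Rohlin flow on $M$. Then the following are equivalent.

\textup{(1)} Some cocycle perturbation of $\alpha$ preserves a faithful normal state of $M$.

\textup{(2)} The action $\md(\alpha)$ preserves a normal state of $C$.

More precisely, for every $\md(\alpha)$-invariant spectral state $\chi$, there are a cocycle $u$ and an $\alpha^u$-invariant faithful normal state $\varphi$ with $\hat\varphi=\chi$.
\end{theo}

In type $\mathrm{III}_\lambda$, $0<\lambda<1$, the flow of weights is a transitive flow on a circle, and modules are rotations. Thus condition (2) is automatic except in type $\mathrm{III}_0$.

\begin{cor}\label{lambda}
Every action of a countable amenable group, and every Rohlin flow, on a factor of type $\mathrm{III}_\lambda$, $0<\lambda\leq1$, has a cocycle perturbation which preserves a faithful normal state.
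\end{cor}

\begin{cor}
A flow on an AFD factor of type $\mathrm{III}$ with faithful Connes--Takesaki module is cocycle conjugate to a state preserving flow if and only if its module preserves a normal state.
\end{cor}

In type $\mathrm{III}_1$, we can improve the conclusion for countable groups.

\begin{theo}\label{masa}
Let $\alpha$ be any action of a countable amenable group $\Gamma$ on a factor $M$ of type $\mathrm{III}_1$. Then there are a cocycle $u$, an $\alpha^u$-invariant faithful normal state $\varphi$ and a subalgebra $A\subset M_\varphi$ such that $A$ is maximal abelian in $M$, $A$ is globally $\alpha^u$-invariant, and the action of $\Gamma$ on $A$ is free.
\end{theo}

Amenability is necessary in these results.

\begin{theo}\label{converse}
Every non-amenable countable group has an action on a factor of type $\mathrm{III}_1$ such that no cocycle perturbation preserves a faithful normal state.
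\end{theo}

\section{The Proof of Main Results}

We start with some reductions for Theorem \ref{main}. If $\varphi$ is $\alpha^u$-invariant, then $\hat\varphi$ is $\md(\alpha)$-invariant by (a). This shows (1) $\Rightarrow$ (2). Conversely, let $\chi_0$ be a $\md(\alpha)$-invariant normal state of $C$. Set
\[ \chi=\int_0^\infty e^{-r}\,\chi_0\circ\theta_{-r}\,dr. \]
This state is invariant, because $\theta$ commutes with the module. For $s\geq0$, we have
\[ \chi\circ\theta_s=e^{-s}\int_{-s}^\infty e^{-r}\,\chi_0\circ\theta_{-r}\,dr\geq e^{-s}\chi. \]
Hence it remains to show the last statement of Theorem \ref{main}. We fix an invariant spectral state $\chi$. By the next lemma, we need not worry about faithfulness.

\begin{lemm}\label{corner}
Let $\Phi$ be a normal state of $M$ with support $p$. Let $(u_g)$ be a family of partial isometries, Borel in $g$ in the case of a flow, such that
\[ u_g^*u_g=\alpha_g(p),\qquad u_g\alpha_g(\Phi)u_g^*=\Phi,\qquad u_{gh}=u_g\alpha_g(u_h). \]
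Choose an isometry $y\in M$ with $yy^*=p$. Then $u'_g=y^*u_g\alpha_g(y)$ is a cocycle, and $\varphi=y^*\Phi y$ is an $\alpha^{u'}$-invariant faithful normal state with $\hat\varphi=\hat\Phi$.
\end{lemm}

\begin{proof}
Comparing supports gives $u_gu_g^*=p$. Hence $u'_g$ is unitary, and the cocycle identity and the invariance follow by substitution. We have $\hat\varphi=\hat\Phi$ by (b). In the case of a flow, let $U$ be the standard implementation of $\alpha$. Then $s\mapsto u'_sU_s$ is a Borel unitary representation of $\mathbf R$ on a separable Hilbert space. It is therefore continuous, and so is $u'$.
\end{proof}

\subsection{Amenable groups}

We use the notation of Subsection \ref{tilings}. For each $n$ and each $S\in\mathcal S_n$, choose a faithful $\varphi_S\in M_*^+$ with
\[ \hat\varphi_S=t(S)\chi. \]
This is possible by Theorem \ref{HS}. It is important that we multiply $\chi$, and not a fixed state of $M$, by $t(S)$. For $S\in\mathcal S_n$, set
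\[ J(S)=\{(S',c)\mid S'\in\mathcal S_{n+1},\ c\in C(S,S')\}. \]

\begin{lemm}\label{cut}
For each $S\in\mathcal S_n$, there are isometries $w^S_{S',c}\in M$, $(S',c)\in J(S)$, whose range projections form a partition of unity, such that
\begin{equation}\label{base}
 \Bigl\|\varphi_S-\sum_{(S',c)\in J(S)}w^S_{S',c}\,\alpha_c(\varphi_{S'})\,(w^S_{S',c})^*\Bigr\|\leq2^{-n}t(S).
\end{equation}
\end{lemm}

\begin{proof}
Take any isometries whose ranges form a partition of unity, and let $\psi$ be the sum in \eqref{base}. By (a)--(c), the invariance of $\chi$ and \eqref{weights}, we have
\[ \hat\psi=\sum_{(S',c)\in J(S)}t(S')\chi=t(S)\chi=\hat\varphi_S. \]
By Theorem \ref{HS}, we obtain \eqref{base} after multiplying all the isometries from the left by one unitary.
\end{proof}

Next, we stack the towers. Choose isometries $v_{S,g}$, for $S\in\mathcal S_1$ and $g\in S$, whose ranges form a partition of unity. For $S'\in\mathcal S_{n+1}$, a tile $(S,c)$ of $S'$ and $g\in S$, define inductively
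\begin{equation}\label{stack}
 v_{S',gc}=v_{S,g}\,\alpha_g(w^S_{S',c}).
\end{equation}
At each stage $n$, these are isometries whose ranges form a partition of unity. Define normal states
\[ \Phi_n=\sum_{S\in\mathcal S_n}\sum_{g\in S}v_{S,g}\,\alpha_g(\varphi_S)\,v_{S,g}^*. \]
By \eqref{stack}, the state $\Phi_{n+1}$ is obtained from this formula by replacing $\varphi_S$ with the sum in \eqref{base}. Hence
\[ \|\Phi_{n+1}-\Phi_n\|\leq\sum_{S\in\mathcal S_n}|S|\,2^{-n}t(S)=2^{-n}. \]
Let $\Phi$ be the norm limit and let $p$ be its support. We have $\hat\Phi_n=\chi$ for all $n$. Hence $\hat\Phi=\chi$ by Theorem \ref{HS}.

\begin{lemm}\label{cocycle}
There are partial isometries $u_k\in M$, $k\in\Gamma$, such that
\begin{equation}\label{move}
 u_k\,\alpha_k(v_{S,g})=v_{S,kg}
\end{equation}
for all $n$, all $S\in\mathcal S_n$ and all $g\in S\cap k^{-1}S$. The elements $u_k\alpha_k(p)$ satisfy the assumptions of Lemma \ref{corner}.
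\end{lemm}

\begin{proof}
Set
\[ u_k^{(n)}=\sum_{S\in\mathcal S_n}\ \sum_{g\in S\cap k^{-1}S}v_{S,kg}\,\alpha_k(v_{S,g})^*. \]
This is a partial isometry. Let $g,kg\in S$ and $(S',c)\in J(S)$. Then $gc,kgc\in S'$, and
\[ u_k^{(n)}\alpha_k(v_{S',gc})=v_{S,kg}\,\alpha_{kg}(w^S_{S',c})=v_{S',kgc}=u_k^{(n+1)}\alpha_k(v_{S',gc}). \]
The ranges of these $\alpha_k(v_{S',gc})$ add up to the initial projection of $u^{(n)}_k$. Thus $u_k^{(n+1)}$ extends $u_k^{(n)}$. The strong limit $u_k$ is a partial isometry satisfying \eqref{move}.

We have
\[ \alpha_k(\Phi_n)=\sum_{S,g}\alpha_k(v_{S,g})\,\alpha_{kg}(\varphi_S)\,\alpha_k(v_{S,g})^*. \]
If $kg\in S$, then conjugation by $u_k$ sends the $(S,g)$-term of this sum to the $(S,kg)$-term of $\Phi_n$. The other terms of each of the two sums have total mass at most $\delta_n(k)$. Hence
\[ \|u_k\alpha_k(\Phi_n)u_k^*-\Phi_n\|\leq2\delta_n(k), \]
and so $u_k\alpha_k(\Phi)u_k^*=\Phi$. It follows that $\alpha_k(p)\leq u_k^*u_k$ and $u_k\alpha_k(p)=pu_k$.

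Finally, set $d=u_k\alpha_k(u_l)-u_{kl}$. By \eqref{move}, we have $d\,\alpha_{kl}(v_{S,g})=0$ whenever $g$, $lg$ and $klg$ belong to $S$. Hence
\[ \alpha_{kl}(\Phi_n)(d^*d)\leq4\bigl(\delta_n(l)+\delta_n(kl)\bigr)\to0. \]
Therefore $d\,\alpha_{kl}(p)=0$. This is the cocycle identity for the elements $u_k\alpha_k(p)$.
\end{proof}

By Lemmas \ref{corner} and \ref{cocycle}, Theorem \ref{main} holds for countable amenable groups.

\subsection{Maximal abelian subalgebras}

We prove Theorem \ref{masa} by making more careful choices in the same construction. We need the following fact.

\medskip
\textbf{Fact.} A factor of type $\mathrm{III}_1$ has a faithful normal state whose centralizer contains a maximal abelian subalgebra of the factor.
\medskip

Indeed, the bicentralizer is trivial by Theorem C of Houdayer--Marrakchi \cite{HM}. Hence there is a state with irreducible centralizer by Theorem 3.1 of Haagerup \cite{H}, and Popa's theorem \cite{P1} applies to this centralizer.

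\begin{proof}[Proof of Theorem \ref{masa}]
\textbf{Step 1.} Fix a strongly dense sequence $(x_j)$ in the unit ball of $M$. We choose the $\varphi_S$'s inductively, together with finite partitions of unity $\mathcal P_S$ consisting of non-zero projections in $M_{\varphi_S}$. At the first stage, take any faithful $\varphi_S$ of mass $t(S)$, and $\mathcal P_S=\{1\}$.

Suppose that stage $n$ has been constructed. For $S'\in\mathcal S_{n+1}$, let $I(S')$ be the set of all functions $i$ which assign an element $i(S,c)\in\mathcal P_S$ to each tile $(S,c)$ of $S'$. Choose a partition of unity by non-zero projections $q_i$, $i\in I(S')$. By Fact, there is a faithful positive normal functional on $q_iMq_i$ of mass
\[ t(S')\prod_{(S,c)}\frac{\varphi_S(i(S,c))}{t(S)} \]
whose centralizer contains a maximal abelian subalgebra of $q_iMq_i$. Let $\varphi_{S'}$ and $B_{S'}$ be the direct sums of these functionals and of these subalgebras, respectively. Then $\varphi_{S'}(1)=t(S')$, and $B_{S'}\subset M_{\varphi_{S'}}$ is maximal abelian in $M$.

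Fix $S\in\mathcal S_n$ and $e\in\mathcal P_S$. Consider the functionals $\alpha_c(q_i\varphi_{S'})$, where $(S',c)\in J(S)$, $i\in I(S')$ and $i(S,c)=e$. Their total mass is
\[ \sum_{(S',c)\in J(S)}t(S')\frac{\varphi_S(e)}{t(S)}=\varphi_S(e). \]
Move their supports $\alpha_c(q_i)$, by partial isometries, onto a partition of $e$. By the Connes--St\o rmer theorem for $eMe$, we can do this so that the sum of the moved functionals is within $2^{-n}\varphi_S(e)$ of $e\varphi_S$. Let $w^S_{S',c}$ be the sum of these partial isometries over all $i\in I(S')$. Then Lemma \ref{cut} holds for these isometries, and
\begin{equation}\label{refine}
 w^S_{S',c}\,\alpha_c(q_i)\,(w^S_{S',c})^*\leq i(S,c).
\end{equation}
Define $v_{S',g}$ by \eqref{stack}.

It remains to choose $\mathcal P_{S'}$. Let $\mathcal P$ run through an increasing sequence of finite partitions which generates $B_{S'}$. The maps $x\mapsto\sum_{e\in\mathcal P}exe$ define a decreasing sequence of orthogonal projections on $L^2(M,\varphi_{S'})$. Hence $\sum_e exe$ converges in $\|\cdot\|_{\varphi_{S'}}$, and its limit belongs to $B_{S'}'\cap M=B_{S'}$. Thus we can choose $\mathcal P_{S'}\subset B_{S'}$, refining $(q_i)$, with the following property. For each of the finitely many elements
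\[ x=\alpha_g^{-1}(v_{S',g}^*\,x_j\,v_{S',g}),\qquad g\in S',\ j\leq n+1, \]
there is a contraction $b$ in the span of $\mathcal P_{S'}$ with
\begin{equation}\label{pave}
 \Bigl\|\sum_{e\in\mathcal P_{S'}}exe-b\Bigr\|_{\varphi_{S'}}^2\leq\frac{t(S')}{n+1}.
\end{equation}

\textbf{Step 2.} Define $\Phi_n$, $\Phi$, $p$ and $u_k$ as before. Let $A_n$ be the span of the projections
\[ v_{S,g}\,\alpha_g(e)\,v_{S,g}^*,\qquad S\in\mathcal S_n,\ g\in S,\ e\in\mathcal P_S. \]
By \eqref{refine}, we have $A_n\subset A_{n+1}$. Since $A_n$ commutes with $\Phi_n$, the abelian von Neumann algebra $A_\infty$ generated by the $A_n$'s commutes with $\Phi$, and hence with $p$.

Let $E_n(x)=\sum_a axa$, where $a$ runs over the minimal projections of $A_n$. This unital completely positive map preserves $\Phi$, so it is contractive for $\|\cdot\|_\Phi$. By \eqref{pave}, for $n\geq2$ and $j\leq n$, there is a contraction $b_{n,j}\in A_n$ with $\|E_n(x_j)-b_{n,j}\|_{\Phi_n}^2\leq1/n$. Let $x$ be a contraction in $(A_\infty p)'\cap pMp$. Then $E_n(x)=x$, and hence
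\[ \|x-b_{n,j}\|_\Phi\leq\|x-x_j\|_\Phi+\bigl(n^{-1}+4\|\Phi-\Phi_n\|\bigr)^{1/2}. \]
Since $\Phi$ is faithful on $pMp$, we get $x\in A_\infty p$. Thus $A_\infty p$ is maximal abelian in $pMp$.

\textbf{Step 3.} By Lemma \ref{cocycle}, the formula $\beta_k(x)=u_k\alpha_k(x)u_k^*$ defines a $\Phi$-preserving action of $\Gamma$ on $pMp$. If $g,kg\in S$ and $e\in\mathcal P_S$, then \eqref{move} gives
\[ \beta_k\bigl(v_{S,g}\alpha_g(e)v_{S,g}^*\,p\bigr)=v_{S,kg}\,\alpha_{kg}(e)\,v_{S,kg}^*\,p. \]
The projections on the left side, at stage $n$, add up to a projection of $\Phi$-measure at least $1-\delta_n(k)-\|\Phi-\Phi_n\|$, which tends to $1$. Hence $\beta_k(A_\infty p)\subset A_\infty p$ for every $k$. If $k\neq1$, each of these projections is orthogonal to its image. Hence the action on $A_\infty p$ is free. Applying Lemma \ref{corner} and setting $A=y^*A_\infty y$, we obtain the theorem.
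\end{proof}

\subsection{Rohlin flows}

Let $\alpha$ be a Rohlin flow. Let $H$ be the standard Hilbert space of $M$, regarded as a bimodule, and let $U$ be the standard implementation of $\alpha$. A \emph{step function} on $\mathbf R/L\mathbf Z$ is a function which is constant on each member of a finite partition into half-open arcs. We identify $\mathbf R/L\mathbf Z$ with $[0,L)$. The Rohlin property is used only through the following lemma, which is a form of the functional calculus in Masuda--Tomatsu \cite{MT}. For convenience, we give a proof in Appendix.

\begin{lemm}\label{patch}
For each $L>0$, there are linear maps $\xi\mapsto\xi_\nu$, $\nu\in\mathbf N$, from the space of step functions $\xi:\mathbf R/L\mathbf Z\to H$ to $H$, with the following properties.

\textup{(1)} We have $\xi_\nu=\xi$ if $\xi$ is constant. In general, $\|\xi_\nu\|^2\to L^{-1}\int_0^L\|\xi(r)\|^2\,dr$.

\textup{(2)} For each $s\in\mathbf R$, we have $\|U_s\xi_\nu-(U_s\xi(\cdot-s))_\nu\|\to0$.

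\textup{(3)} For each step function $x:\mathbf R/L\mathbf Z\to U(M)$, there are unitaries $x_\nu\in M$ such that
\[ \|x_\nu\xi_\nu-(x\xi)_\nu\|\to0,\qquad\|\xi_\nu x_\nu-(\xi x)_\nu\|\to0 \]
for all $\xi$, and the same holds for $x_\nu^*$ and $x^*$.
\end{lemm}

Choose a normal state $\varphi_0$ with $\hat\varphi_0=\chi$. Let $\xi_0$ be its vector in the positive cone, and set
\[ \mathcal O=\{w\xi_0w^*\mid w\in U(M)\}. \]
Since $\chi$ is invariant, Theorem \ref{HS} and the Araki--Powers--St\o rmer inequality show that $U_r\xi_0$ belongs to the closure of $\mathcal O$ for every $r$. For a unit vector $\xi$, set
\[ D_T(\xi)=\Bigl(\frac1T\int_0^T\|U_r\xi-\xi\|^2\,dr\Bigr)^{1/2}. \]
Comparing $\xi$ with $T^{-1}\int_0^TU_r\xi\,dr$, we see that
\begin{equation}\label{pointwise}
 \|U_s\xi-\xi\|\leq2D_T(\xi)+2|s|/T.
\end{equation}

The first lemma produces almost invariant vectors in $\mathcal O$.

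\begin{lemm}\label{exist}
For any $T,T',\gamma>0$, there is $\eta\in\mathcal O$ with $D_T(\eta)<\gamma$ and $D_{T'}(\eta)<\gamma$.
\end{lemm}

\begin{proof}
Take $\epsilon>0$ and $L>\max(T,T')$. Since $r\mapsto U_r\xi_0$ is continuous, there is a unitary step function $x$ with
\[ \|x(r)\xi_0x(r)^*-U_r\xi_0\|<\epsilon\qquad(0\leq r<L). \]
Set $\eta_\nu=x_\nu\xi_0x_\nu^*\in\mathcal O$. For $0\leq s<L$, Lemma \ref{patch} gives
\begin{align*}
 \lim_\nu\|U_s\eta_\nu-\eta_\nu\|^2
 &=\frac1L\int_0^L\bigl\|U_s\bigl(x(r-s)\xi_0x(r-s)^*\bigr)-x(r)\xi_0x(r)^*\bigr\|^2\,dr\\
 &\leq4\epsilon^2+4s/L.
\end{align*}
Here the integrand is at most $4\epsilon^2$ for $r\geq s$, and at most $4$ for $r<s$. If $\epsilon$ is small and $L$ is large, then $\eta_\nu$ works for large $\nu$, by the dominated convergence theorem.
\end{proof}

The second lemma says that two such vectors are approximately conjugate by an almost invariant unitary.

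\begin{lemm}\label{unique}
Let $\xi,\eta\in\mathcal O$ satisfy $D_T(\xi)<\gamma$ and $D_T(\eta)<\gamma$, and let $0<a\leq T$. Then there is a unitary $X\in M$ with
\[ \|X\eta X^*-\xi\|<2\gamma,\qquad
 \int_{-a}^a\|(X\alpha_s(X^*)-1)\xi\|\,ds<3a^{3/2}T^{-1/2}. \]
\end{lemm}

\begin{proof}
Write $\eta=Y\xi Y^*$ with $Y$ unitary. We have
\[ \|\alpha_r(Y^*)\eta\,\alpha_r(Y)-\xi\|\leq\|\eta-U_r\eta\|+\|U_r\xi-\xi\|. \]
Take a fine partition of $[0,T)$ into intervals, and set $x(r)=\alpha_{r'}(Y^*)$, where $r'$ is the left endpoint of the interval containing $r$. Apply Lemma \ref{patch} with $L=T$. If the partition is fine enough, then
\[ \lim_\nu\|x_\nu\eta x_\nu^*-\xi\|=\Bigl(\frac1T\int_0^T\|x(r)\eta x(r)^*-\xi\|^2\,dr\Bigr)^{1/2}<2\gamma. \]
Next, we have
\[ \|(x_\nu\alpha_s(x_\nu^*)-1)\xi\|=\|U_sx_\nu^*U_{-s}\xi-x_\nu^*\xi\|. \]
By Lemma \ref{patch}, the square of this number converges to
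\[ \frac1T\int_0^T\|\alpha_s(x(r-s))^*\xi-x(r)^*\xi\|^2\,dr. \]
Let $\epsilon>0$. If $r$ and $r-s$ both lie in $[0,T)$, then both vectors in the integrand are close to $\alpha_r(Y)\xi$. Thus, for a fine enough partition, the integral is at most $4|s|/T+\epsilon$ for all $|s|\leq T$. Since
\[ \int_{-a}^a(4|s|/T)^{1/2}\,ds=\tfrac83a^{3/2}T^{-1/2}, \]
we can take $X=x_\nu$, with $\epsilon$ small and $\nu$ large, by the dominated convergence theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for Rohlin flows]
Set $T_n=4^n$. By Lemma \ref{exist}, choose $\xi_n\in\mathcal O$, $n\geq1$, with $D_{T_n}(\xi_n)<2^{-n}$ and $D_{T_{n-1}}(\xi_n)<2^{-n}$. By Lemma \ref{unique}, there are unitaries $X_n$ such that, with $w_{n,s}=X_n\alpha_s(X_n^*)$,
\[ \|X_n\xi_{n+1}X_n^*-\xi_n\|<2^{1-n},\qquad
 \int_{-n}^n\|(w_{n,s}-1)\xi_n\|\,ds<3n^{3/2}2^{-n}. \]
By \eqref{pointwise}, we have $\sum_n\|U_s\xi_n-\xi_n\|<\infty$ for every $s$. Therefore
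\begin{equation}\label{summable}
 \sum_n\|(w_{n,s}-1)U_s\xi_n\|<\infty\qquad\text{for almost every }s.
\end{equation}

Set
\[ V_n=X_1\cdots X_{n-1},\qquad\zeta_n=V_n\xi_nV_n^*,\qquad u_s^{(n)}=V_n\alpha_s(V_n^*). \]
The vectors $\zeta_n$ converge to a vector $\zeta$ in the positive cone, and $\sum_n\|\zeta-\zeta_n\|<\infty$. Let $\Phi$ be the state given by $\zeta$, and let $p$ be its support. By Theorem \ref{HS}, we have $\hat\Phi=\chi$. Moreover,
\[ \|(u_s^{(n+1)}-u_s^{(n)})U_s\zeta_n\|=\|(w_{n,s}-1)U_s\xi_n\|. \]
By \eqref{summable}, the sequence $u_s^{(n)}U_s\zeta$ converges for almost every $s$. The projection onto the closure of $M'U_s\zeta$ is $\alpha_s(p)$. Hence the set $\Lambda$ of all $s$ for which the strong limit
\[ u_s=\lim_nu_s^{(n)}\alpha_s(p) \]
exists is conull. For $s\in\Lambda$, we have $u_s^*u_s=\alpha_s(p)$. Since
\[ \|u_s^{(n)}(U_s\zeta_n)(u_s^{(n)})^*-\zeta_n\|=\|U_s\xi_n-\xi_n\|\to0, \]
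we also have $u_s\alpha_s(\Phi)u_s^*=\Phi$, and in particular $u_su_s^*=p$. For $s,s'\in\Lambda$, it follows that
\[ u_{s+s'}^{(n)}\alpha_{s+s'}(p)=u_s^{(n)}\alpha_s\bigl(u_{s'}^{(n)}\alpha_{s'}(p)\bigr)\to u_s\alpha_s(u_{s'}). \]
Thus $\Lambda+\Lambda\subset\Lambda$. Since $\Lambda$ is conull, we get $\Lambda=\mathbf R$, and the cocycle identity holds everywhere. The map $s\mapsto u_s$ is a pointwise limit of continuous maps, and hence is Borel. Lemma \ref{corner} completes the proof.
\end{proof}

\subsection{Non-amenable groups}

In this subsection, we prove Theorem \ref{converse}. Let $\Gamma$ be any countable group. Regard
\[ H_{\mathbf R}=\bigoplus_{g\in\Gamma}L^2(\mathbf R,\mathbf C) \]
as a real Hilbert space, on which $t\in\mathbf R$ acts as multiplication by $e^{itx}$. This orthogonal representation is mixing. Let $(P,\omega)$ be the associated free Araki--Woods factor with its free quasi-free state (Shlyakhtenko \cite{Sh1}). We use the following two known results.

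\medskip
(1) The factor $P$ is of type $\mathrm{III}_1$, and $P_\omega=\mathbf C$ (Shlyakhtenko \cite{Sh1}).

(2) The core of $P$ is solid. That is, in a finite corner of the core, every diffuse von Neumann subalgebra has injective relative commutant (Houdayer \cite{Ho}).
\medskip

The next lemma is the argument of Shlyakhtenko \cite{Sh2}.

\begin{lemm}\label{centralizer}
The centralizer of every faithful normal state $\psi$ of $P$ is injective.
\end{lemm}

\begin{proof}
Realize the core as $P\rtimes_{\sigma^\psi}\mathbf R$. It contains $P_\psi\otimes L(\mathbf R)$, and the trace is semifinite on $L(\mathbf R)$. Take a non-zero projection $q\in L(\mathbf R)$ of finite trace. Then $P_\psi q\cong P_\psi$ commutes with the diffuse algebra $L(\mathbf R)q$. By (2), it is a subalgebra of a finite injective von Neumann algebra, and hence is injective.
\end{proof}

We now put a $\Gamma$-grading on $P$. The complexification of $H_{\mathbf R}$ has the form
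\[ K=\bigoplus_{g\in\Gamma}(K_g^+\oplus K_g^-), \]
where $K_g^\pm$ are the eigenspaces of the complex structure of the $g$-th summand. They are invariant under the action of $\mathbf R$, and the conjugation exchanges them. The factor $P$ acts on the full Fock space over $K$. It is generated by the operators
\[ W(\xi)=\ell(\xi)+\ell(I\xi)^*,\qquad \xi\in K_g^+\cap\mathrm{Dom}(I),\ g\in\Gamma. \]
Here $\ell$ denotes the left creation operator and $I$ is the closed antilinear involution determined by the representation. It maps $K_g^+\cap\mathrm{Dom}(I)$ into $K_g^-$.

Give $K_g^\pm$ the degree $g^{\pm1}$, and give an elementary tensor the ordered product of the degrees of its factors. Let $E_h$ be the projection onto the part of the Fock space of degree $h$. For $\xi\in K_g^+\cap\mathrm{Dom}(I)$, we have $W(\xi)E_h=E_{gh}W(\xi)$. Hence conjugation of $P\otimes1$ by the unitary $\sum_hE_h\otimes\lambda_h$ defines a coaction
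\[ \delta:P\to P\otimes L(\Gamma),\qquad\delta(W(\xi))=W(\xi)\otimes\lambda_g. \]
Let
\[ M=\delta(P)\vee(1\otimes\ell^\infty(\Gamma))\subset P\otimes B(\ell^2\Gamma) \]
be the crossed product by $\delta$. Let $\alpha_g=\Ad(1\otimes\rho_g)$ be the dual action, where $\rho$ is the right regular representation.

\begin{lemm}\label{factor}
The algebra $M$ is a factor of type $\mathrm{III}_1$.
\end{lemm}

\begin{proof}
Set $Q=\{x\in P\mid\delta(x)=x\otimes1\}$. The modular flow of $\omega$ preserves the grading, so it leaves $Q$ invariant. Since $P_\omega=\mathbf C$, the centralizer of $\omega|_Q$ is trivial. Thus $Q$ is a factor, and the Connes spectrum of its modular flow equals the Arveson spectrum (Connes \cite{C}). This spectrum is $\mathbf R$, because $Q$ contains the operators $W(\xi)$ of trivial degree. Hence $Q$ is of type $\mathrm{III}_1$.

Let $e_h$, $h\in\Gamma$, be the minimal projections of $1\otimes\ell^\infty(\Gamma)$. Each corner $e_hMe_h$ is isomorphic to $Q$. The space $e_{gh}Me_h$ is non-zero, because it contains $\delta(W(\xi))e_h$ for $\xi\in K_g^+\cap\mathrm{Dom}(I)$. Hence $M$ is a factor with a corner of type $\mathrm{III}_1$.
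\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $\alpha^u$ preserves a faithful normal state $\varphi$ for some cocycle $u$. By the duality theorem for coactions (Nakagami--Takesaki \cite{NT}), we have
\[ M\rtimes_{\alpha^u}\Gamma\cong M\rtimes_\alpha\Gamma\cong P\otimes B(\ell^2\Gamma)\cong P. \]
The centralizer of the dual state of $\varphi$ on $M\rtimes_{\alpha^u}\Gamma$ contains $L(\Gamma)$. This centralizer is finite, and it is injective by Lemma \ref{centralizer}. Hence $L(\Gamma)$ is injective, and $\Gamma$ is amenable.
\end{proof}

\section{Remarks and Examples}

\subsection{The condition on the module}

Condition (2) of Theorem \ref{main} is a real restriction in type $\mathrm{III}_0$. By Sutherland--Takesaki \cite{ST3}, the module map of an AFD factor has a continuous right inverse. Hence every action on $C$ which commutes with $\theta$ is the module of an action on the factor. For example, let $\theta$ be any properly ergodic flow, and let $\alpha$ be a flow on the corresponding AFD factor with $\md(\alpha_t)=\theta_t$. This module is faithful. Thus $\alpha$ is cocycle conjugate to a state preserving flow exactly when $\theta$ has an invariant normal state.

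The last statement of Theorem \ref{main} also shows that there are many invariant states. Let $\psi$ be a normal state with $\hat\psi$ invariant. Take $\varphi$ as in the theorem, with $\hat\varphi=\hat\psi$. Every unitary conjugate of $\varphi$ is invariant under a cocycle perturbation of $\alpha$. Hence, by Theorem \ref{HS}, the state $\psi$ is a norm limit of such invariant states. In type $\mathrm{III}_1$, this applies to every normal state.

\subsection{An example on an AFD factor}

For non-amenable groups, the module is not the only obstruction even on AFD factors.

\begin{prop}\label{afd}
Let $0<\lambda<1$. There is an action of the free group $\mathbf F_3$ on the AFD factor of type $\mathrm{III}_\lambda$ such that no cocycle perturbation preserves a faithful normal state.
\end{prop}

\begin{proof}
Realize the factor as the infinite tensor product $M=\bigotimes_{\mathbf F_2}(M_2(\mathbf C),\omega_\lambda)$ of Powers states. Let $\mathbf F_2$ act by the Bernoulli shift. This action preserves a periodic state, and its module is trivial. Let $\beta$ be an automorphism of $M$ whose module is an irrational rotation. Together they define an action $\alpha$ of $\mathbf F_3=\mathbf F_2*\mathbf Z$.

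Suppose that $\alpha^u$ preserves a faithful normal state $\varphi$. Set $T=2\pi/|\log\lambda|$. Then $\sigma^\varphi_T=\Ad w$ for a unitary $w$ in the center of $M_\varphi$. The unitary $z=w^*h_\varphi^{iT}$ belongs to $C$ and satisfies $\theta_s(z)=e^{-isT}z$. Hence $\md(\alpha_g)(z)=\kappa(g)z$, where $\kappa$ is a character which is trivial on $\mathbf F_2$ and has infinite order on $\mathbf Z$. The canonical extension of $\alpha^u_g$ fixes $h_\varphi$. Therefore
\[ \alpha^u_g(w)=\overline{\kappa(g)}\,w. \]
The distribution of $w$ with respect to $\varphi$ is thus invariant under an irrational rotation. Hence $w$ generates a diffuse subalgebra $A\subset M_\varphi$, and $A$ is fixed pointwise by $\alpha^u_g$ for $g\in\mathbf F_2$.

Consider $M\rtimes_{\alpha^u}\mathbf F_2\cong M\rtimes_\alpha\mathbf F_2$. This Bernoulli crossed product is solid by Marrakchi \cite{M}, since $L(\mathbf F_2)$ is solid by Ozawa \cite{Oz}. That is, each diffuse subalgebra with expectation has injective relative commutant. However, $A$ and $L(\mathbf F_2)$ are commuting subalgebras of the centralizer of the dual state of $\varphi$. Hence the relative commutant of $A$ has a conditional expectation onto $L(\mathbf F_2)$. This is a contradiction.
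\end{proof}

\subsection{On general flows}

\begin{rema}
In Lemma \ref{cut}, nothing is required of the way in which the action moves the isometries $w^S_{S',c}$. This is why no outerness is needed for countable groups. For a flow, the corresponding elements must be almost invariant for small times, so that the limit cocycle is continuous. We obtained this from the Rohlin property. We do not know whether Theorem \ref{main} holds for all flows. We also do not know whether the factor in Theorem \ref{converse} can be taken to be AFD.
\end{rema}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{patch}]
Take a sequence $(v_\nu)$ as in the definition of the Rohlin property, for the frequency $-2\pi/L$. Since it is centralizing, we have $\|v_\nu\xi-\xi v_\nu\|\to0$ for all $\xi\in H$ (see Lemma 2.6 of Masuda--Tomatsu \cite{MT}). Identify $\mathbf R/L\mathbf Z$ with the unit circle by $r\mapsto e^{2\pi ir/L}$.

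For $k\neq0$, any weak cluster point of $(v_\nu^k)$ is a scalar, and $\alpha_s$ multiplies it by $e^{-2\pi iks/L}$. Hence $v_\nu^k\to0$ weakly. It follows that $f(v_\nu)\to L^{-1}\int_0^Lf$ weakly for every bounded Borel function $f$ with finitely many discontinuities. In particular, both $\|f(v_\nu)\xi\|^2$ and $\|\xi f(v_\nu)\|^2$ converge to $\|\xi\|^2L^{-1}\int_0^L|f|^2$.

For an arc $I$, set $e_\nu(I)=1_I(v_\nu)$. Approximating $1_I$ in $L^2$ by trigonometric polynomials, we obtain
\begin{equation}\label{arcs}
 \|e_\nu(I)\xi-\xi e_\nu(I)\|\to0,\qquad
 \|(\alpha_s(e_\nu(I))-e_\nu(I+s))\xi\|\to0
\end{equation}
for all $\xi\in H$ and $s\in\mathbf R$.

For a step function $\xi$ with value $\xi_j$ on the arc $I_j$, set
\[ \xi_\nu=\sum_je_\nu(I_j)\xi_j. \]
This does not depend on the partition. Property (1) holds because the projections $e_\nu(I_j)$ form a partition of unity and converge weakly to $|I_j|/L$. Property (2) follows from the second part of \eqref{arcs}.

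For (3), write $x=e^{ih}$, where $h$ is a self-adjoint step function with value $h_j$ on the arc $I_j$. Set
\[ h_\nu=\sum_je_\nu(I_j)h_je_\nu(I_j),\qquad x_\nu=e^{ih_\nu}. \]
Let $I\subset I_j$ be an arc and let $\eta\in H$. By the first part of \eqref{arcs}, up to terms which tend to zero in norm, we have
\[ h_\nu e_\nu(I)\eta=e_\nu(I_j)h_je_\nu(I)\eta\approx e_\nu(I_j)(h_j\eta)e_\nu(I)\approx e_\nu(I)h_j\eta. \]
Hence $\|h_\nu\xi_\nu-(h\xi)_\nu\|\to0$ for every step function $\xi$. In the same way, $\|\xi_\nu h_\nu-(\xi h)_\nu\|\to0$. The norms of $h_\nu$ are uniformly bounded, so the same relations hold for powers, and then for the exponential series of $\pm ih$. This proves (3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{C} A. Connes, Une classification des facteurs de type III, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.
\bibitem{CJ} A. Connes and V. F. R. Jones, Property T for von Neumann algebras, Bull. London Math. Soc. \textbf{17} (1985), 57--62.
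\bibitem{CS} A. Connes and E. St\o rmer, Homogeneity of the state space of factors of type $\mathrm{III}_1$, J. Funct. Anal. \textbf{28} (1978), 187--196.
\bibitem{CT} A. Connes and M. Takesaki, The flow of weights on factors of type III, Tohoku Math. J. (2) \textbf{29} (1977), 473--575.
\bibitem{DHZ} T. Downarowicz, D. Huczek and G. Zhang, Tilings of amenable groups, J. Reine Angew. Math. \textbf{747} (2019), 277--298.
\bibitem{H} U. Haagerup, Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$, Acta Math. \textbf{158} (1987), 95--148.
\bibitem{HS} U. Haagerup and E. St\o rmer, Equivalence of normal states on von Neumann algebras and the flow of weights, Adv. Math. \textbf{83} (1990), 180--262.
\bibitem{Ho} C. Houdayer, Structural results for free Araki--Woods factors and their continuous cores, J. Inst. Math. Jussieu \textbf{9} (2010), 741--767.
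\bibitem{HM} C. Houdayer and A. Marrakchi, The classification of flows on $\mathrm{II}_1$ factors and Connes' bicentralizer problem, Preprint (2026), arXiv:2609.11462.
\bibitem{I} Y. Isono, Cocycle perturbations and ergodicity for actions on type III factors, Preprint (2025), arXiv:2512.12931.
\bibitem{K} A. Kishimoto, A Rohlin property for one-parameter automorphism groups, Comm. Math. Phys. \textbf{179} (1996), 599--622.
\bibitem{M} A. Marrakchi, Solidity of type III Bernoulli crossed products, Comm. Math. Phys. \textbf{350} (2017), 897--916.
\bibitem{MV} A. Marrakchi and S. Vaes, Ergodic states on type $\mathrm{III}_1$ factors and ergodic actions, arXiv:2305.14217.
\bibitem{MT} T. Masuda and R. Tomatsu, Rohlin flows on von Neumann algebras, Mem. Amer. Math. Soc. \textbf{244} (2016), no. 1153, arXiv:1206.0955.
\bibitem{NT} Y. Nakagami and M. Takesaki, Duality for crossed products of von Neumann algebras, Lecture Notes in Mathematics \textbf{731}, Springer, 1979.
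\bibitem{O} A. Ocneanu, Actions of discrete amenable groups on von Neumann algebras, Lecture Notes in Mathematics \textbf{1138}, Springer, 1985.
\bibitem{Oz} N. Ozawa, Solid von Neumann algebras, Acta Math. \textbf{192} (2004), 111--117.
\bibitem{P1} S. Popa, On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors, Invent. Math. \textbf{65} (1981), 269--281.
\bibitem{P2} S. Popa, On the vanishing cohomology problem for cocycle actions of groups on $\mathrm{II}_1$ factors, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 407--443.
\bibitem{S} K. Shimada, A classification of flows on AFD factors with faithful Connes--Takesaki modules, arXiv preprint (2013).
\bibitem{Sh1} D. Shlyakhtenko, Free quasi-free states, Pacific J. Math. \textbf{177} (1997), 329--368.
\bibitem{Sh2} D. Shlyakhtenko, On the classification of full factors of type III, Trans. Amer. Math. Soc. \textbf{356} (2004), 4143--4159.
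\bibitem{ST2} C. E. Sutherland and M. Takesaki, Actions of discrete amenable groups on injective factors of type $\mathrm{III}_\lambda$, $\lambda\neq1$, Pacific J. Math. \textbf{137} (1989), 405--444.
\bibitem{ST3} C. E. Sutherland and M. Takesaki, Right inverse of the module of approximately finite-dimensional factors of type III and approximately finite ergodic principal measured groupoids, Fields Inst. Commun. \textbf{20} (1998), 149--159.
\end{thebibliography}
\end{document}
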